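\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[a4paper,top=3cm,bottom=3cm,left=2.7cm,right=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true,linktocpage=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\cyc}{cyc}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\ein}{\mathrm{in}}
\newcommand{\eout}{\mathrm{out}}

\title[Positivity of quantum scattering diagrams]{Positivity of quantum scattering diagrams\\ for acyclic generalized cluster algebras}
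\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a positivity theorem for the quantum scattering diagrams of Chekhov--Shapiro generalized cluster algebras. For an acyclic seed of any rank, with any skew-symmetrizer and any exchange polynomials, the initial cluster monomials are positive in every chamber and under every wall-crossing. The positivity is coefficientwise, both in $q$ and in the coefficients of the exchange polynomials. It follows from a subtraction-free formula in terms of Hecke algebra traces of positive braids. We deduce that the cohomology of a coprime moduli space of an acyclic quiver, multiplied by a suitable projective space, is in each degree a sum of Young permutation modules.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We consider the quantization of the scattering diagrams that Mou \cite{Mou} and Cheung, Kelley and Musiker \cite{CKM} attached to the generalized cluster algebras of Chekhov and Shapiro \cite{CS}. An initial wall of such a diagram carries a polynomial $P_i(y)=1+a_{i,1}y+a_{i,2}y^2+\cdots$.

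Mou factored each $P_i$ into binomials and obtained positivity in the coefficients of the factors. Positivity in the $a_{i,k}$ themselves is much stronger. It is the question left open at the end of \cite{Mou}, and Burcroff, Lee and Mou \cite{BLM} settled it for classical diagrams. Davison and Mandel \cite{DM} proved positivity in the quantum parameter $q$ for skew-symmetric diagrams with binomial walls.

The obvious common generalization of these two theorems is false, already in rank two (Example~\ref{ex:gap}). In particular one cannot use the induction over joints on which both proofs rest. We show that for acyclic seeds the common generalization does hold when the wall-crossings act on monomials with non-negative exponents. The proof treats the whole diagram at once and uses neither mutations nor broken lines.

The results are as follows.

\subsection{Quantum scattering diagrams}

Let $(\omega_{ij})$ be a skew-symmetric integer $n\times n$ matrix, and let $d_1,\dots,d_n$ be positive integers such that $d_i$ divides $\omega_{ij}$ for all $i,j$. Every skew-symmetrizable matrix has the form $b_{ij}=\omega_{ij}/d_j$. We assume that the seed is \emph{acyclic}, with indices ordered so that $\omega_{ij}\geq0$ for $i<j$. Consider the relations
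\begin{equation}\label{eq:torus}
Y_iY_j=q^{\omega_{ij}}Y_jY_i,\qquad X_iY_j=q^{d_i\delta_{ij}}Y_jX_i,\qquad X_iX_j=X_jX_i,
\end{equation}
and the generalized quantum dilogarithms
\[
E_i=\prod_{s\geq0}P_i(q^{d_is}Y_i),\qquad P_i(y)=1+\sum_{k\geq1}a_{i,k}y^k,
\]
where the $a_{i,k}$ are independent central variables. For each $\xi\in\R^n$ there is a unique factorization
\begin{equation}\label{eq:factor}
E_n\cdots E_2E_1=g_+(\xi)\,g_0(\xi)\,g_-(\xi)
\end{equation}
into series with constant term $1$ whose other monomials $Y^\nu$ satisfy $\xi\cdot\nu>0$, $\xi\cdot\nu=0$ and $\xi\cdot\nu<0$ respectively. The factor $g_0(\xi)$ is the wall-crossing element of the scattering diagram at $\xi$, and $g_-(\xi)$ is the path-ordered product from the positive chamber to $\xi$.

Call a series in the monomials $Y^\nu X^m$ \emph{positive} if its coefficients lie in $\N[q^{\pm1},a_{i,k}]$.

\begin{theorem}[Theorem~\ref{thm:main}]\label{thm:intro-main}
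For every $\xi\in\R^n$ and every $m\in\N^n$, the series
\[
g_-(\xi)\,X^m\,g_-(\xi)^{-1}\qquad\text{and}\qquad g_0(\xi)\,X^m\,g_0(\xi)^{-1}
\]
are positive.
\end{theorem}

The point $\xi$ may lie in the region where walls are dense, which mutations do not reach. Every seed of rank two is acyclic, so the theorem applies to the quantum tropical vertex with two arbitrary initial functions.

Neither acyclicity nor the condition $m\in\N^n$ can be dropped; see Section~\ref{sec:more}. We do not settle Laurent positivity for arbitrary quantum cluster algebras \cite{BZ} or for their generalized versions \cite{BCDX}.

\subsection{Walks and Hecke traces}

We deduce Theorem~\ref{thm:intro-main} from a statement in which no variables commute. The factorization \eqref{eq:factor} satisfies a closed system of Wiener--Hopf equations, and this system lifts to the path algebra of a network of crossing curves. In the simplest case of rank two it reads
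\begin{equation}\label{eq:ranktwo}
U=[P_2(\mathsf yV)]_-,\qquad V=[P_1(U\mathsf x)]_+ .
\end{equation}
Here $\mathsf x$ and $\mathsf y$ are free variables with real weights, and $M=[M]_-[M]_+$ is the factorization into words of negative and of non-negative weight.

\begin{theorem}[Theorem~\ref{thm:nc}]\label{thm:intro-nc}
In the series $\mathsf F_o$ obtained by solving the lifted system, the coefficient of each word is the leading term of an explicit sum of Hecke algebra traces of positive braids. In particular it lies in $\N[a_{i,k}]$.
\end{theorem}

Each word that occurs becomes a single monomial in the quantum torus. This is how the powers of $q$ are separated. To prove the formula, we allow the visits of a walk to a vertex to be ordered arbitrarily, and show that both sides obey the same skein relation when the order changes.

\subsection{Quiver moduli}

Let $Q$ be an acyclic quiver. Divide its vertices into classes $I_1,\dots,I_n$ of \emph{twins}, that is, vertices with the same numbers of arrows to and from every vertex. Take a dimension vector $\delta$ and a stability $\theta$ that are constant on classes, with $\delta$ coprime for $\theta$. The group $G=\prod_iS_{I_i}$ acts on the smooth projective moduli space $\mathcal M$ of stable representations. Put $\nu_i=\sum_{u\in I_i}\delta_u$.

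\begin{theorem}[Theorem~\ref{thm:moduli}]\label{thm:intro-moduli}
Let $N>0$ belong to $\N\nu_1+\dots+\N\nu_n$. Then each $H^{k}(\mathcal M\times\mathbb P^{N-1},\Q)$ is a direct sum of Young permutation modules of $G$. If some $\nu_i$ equals $1$, as for framed moduli spaces, this holds for $H^k(\mathcal M,\Q)$ itself.
\end{theorem}

\subsection{Relations to other works}

The closest results are those of \cite{BLM} and \cite{DM} described above. Davison \cite{Dav} proved Laurent positivity for skew-symmetric quantum cluster algebras. Tang \cite{Tang} treats skew-symmetrizable ones of rank three, using an announced result for the mutation-acyclic case. These two papers concern binomial exchange relations and the chambers of the cluster complex. Negative coefficients in rank two were found by Lee, Li, Rupel and Zelevinsky \cite{LLRZ}.

The idea of obtaining positivity in $q$ from free variables comes from the work of Lee and Schiffler \cite{LS} and Rupel \cite{Rup} on Kontsevich's rank two recursion. Rupel allows arbitrary polynomials. Their results concern finitely many mutations, whereas \eqref{eq:ranktwo} covers every real slope. Configurations of curves were used for noncommutative mutation in \cite{STW}, and a Riemann--Hilbert form of wall-crossing appears in \cite{GMN}.

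The skein calculus of Section~\ref{sec:hecke} is in the spirit of Turaev \cite{Tur} and of Mellit's toric braids \cite{Mel}. Our way of making a crossing positive was suggested by the full twist identities of K\'alm\'an \cite{Kal} and of Gorsky, Hogancamp, Mellit and Nakagane \cite{GHMN}. We use no result from these four papers.

Theorem~\ref{thm:intro-moduli} is an analogue for quiver moduli of the Shareshian--Wachs positivity for Hessenberg varieties, recently proved in \cite{OAI} by a different method.

\section{Preliminaries}

Throughout, $R=\Z[a_{i,k}]$ and $R_+=\N[a_{i,k}]$.

\subsection{Factorizations}

\begin{lemma}\label{lem:factor}
Let $A=\prod_{k\geq0}A_k$ be a complete graded ring. Suppose that $A_{>0}=\mathfrak m_1\oplus\dots\oplus\mathfrak m_r$, where each $\mathfrak m_j$ is a closed graded subgroup that is stable under multiplication. Then each $1+\mathfrak m_j$ is a group, and every $g\in1+A_{>0}$ is uniquely a product $g_1\cdots g_r$ with $g_j\in1+\mathfrak m_j$.
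\end{lemma}

\begin{proof}
Inverses are given by geometric series. In degree $k$, the equation $g=g_1\cdots g_r$ prescribes the sum of the degree $k$ parts of the $g_j$ in terms of lower degrees.
\end{proof}

By uniqueness, the factors are preserved by any homomorphism that respects the decompositions.

Let $S\subset\Z$ be a finite set with a second total order $\prec$. A pair $x<y$ in $S$ is a \emph{descent} if $y\prec x$, and an \emph{ascent} otherwise. An upper unitriangular matrix $M$ indexed by $S$ then factors uniquely as $M=[M]_-[M]_+$, where the off-diagonal entries of the two unitriangular factors lie at descents and at ascents respectively. Write $J_{xy}$ for the matrix units.

\begin{lemma}\label{lem:swap}
Let $x<y$ be a descent with $x$ and $y$ adjacent for $\prec$, and let $c$ be the $(x,y)$ entry of $[M]_-$. If $x$ and $y$ are interchanged in the order $\prec$, the factors of $M$ become
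\[
[M]_-(1-cJ_{xy})\qquad\text{and}\qquad(1+cJ_{xy})[M]_+ .
\]
\end{lemma}

\begin{proof}
The product is still $M$. In the first matrix the $(x,y)$ entry is now zero. The only other entries that change lie at pairs $(u,y)$ for which $(u,x)$ is a descent, and these pairs are descents for the new order. In the second matrix the entries that change lie at $(x,y)$ and at pairs $(x,u)$ for which $(y,u)$ is an ascent. These are ascents for the new order.
\end{proof}

\subsection{Hecke algebras}

We multiply permutations from left to right. Let $H_r$ be the Hecke algebra of $S_r$ over $\Z[z]$, with standard basis $T_w$ and generators $T_1,\dots,T_{r-1}$ satisfying $T_k-T_k^{-1}=z$. The $\N[z]$-span of the standard basis is closed under multiplication. We write $h\times h'$ for the image of $h\otimes h'\in H_r\otimes H_s$ in $H_{r+s}$, and $\cyc(w)$ for the number of cycles of $w$.

Given two total orders $\prec_1,\prec_2$ on a set with $r$ elements, put $T(\prec_1,\prec_2)=T_w$, where $w$ sends the $\prec_1$-rank of each element to its $\prec_2$-rank. The length of $w$ is the number of pairs on which the orders disagree. This gives two rules.
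\begin{enumerate}
\item[(T1)] If no pair is reversed twice, then $T(\prec_1,\prec_2)T(\prec_2,\prec_3)=T(\prec_1,\prec_3)$.
\item[(T2)] Interchanging the elements of ranks $k$ and $k+1$ in $\prec_2$ multiplies $T(\prec_1,\prec_2)$ on the right by $T_k$ if the two orders agreed on that pair, and by $T_k^{-1}$ otherwise.
\end{enumerate}

We use two results of Geck and Pfeiffer \cite[Theorem 3.2.9 and Section 8.2]{GP}. First, there is a unique $\Z[z]$-linear trace on $H_r$ that takes a prescribed value for each conjugacy class on all $T_w$ with $w$ of minimal length in that class. Second, if $w$ is not of minimal length, then length-preserving conjugations by simple reflections carry $w$ to some $w'$ with $\ell(sw's)=\ell(w')-2$ for a simple reflection $s$. In that case
\begin{equation}\label{eq:GP}
T_w\equiv T_{sw's}+zT_{sw'}\pmod{[H_r,H_r]}.
\end{equation}
For each index $i$, let $\tr_i\colon H_r\to R[z^{\pm1}]$ be the trace with
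\[
\tr_i(T_w)=\prod_j z^{-1}a_{i,\mu_j}
\]
when $w$ has cycle type $\mu$ and minimal length. The minimal length is $r-\cyc(w)$.

\begin{lemma}\label{lem:trace}
\
\begin{enumerate}
\item We have $\tr_i(T_w)\in z^{-\cyc(w)}R_+[z]$.
\item We have $\tr_i(h\times h')=\tr_i(h)\tr_i(h')$.
\item Let $h$ be a product of elements $T_k^{\pm1}$, with underlying permutation $u$. Then $h$ is a $\Z$-linear combination of terms $z^jT_{u'}$ in which $u'$ differs from $u$ by a product of $j$ transpositions. In particular $\tr_i(h)\in z^{-\cyc(u)}R[z]$.
\end{enumerate}
\end{lemma}

\begin{proof}
A transposition changes the number of cycles by one, so (1) follows from \eqref{eq:GP} by induction on length. Both sides of (2) are traces in $h$ and in $h'$, and they agree on basis elements of minimal length. For (3), apply repeatedly the fact that $T_wT_k^{\pm1}-T_{ws_k}$ is $0$ or $\pm zT_w$, and then use (1).
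\end{proof}

Let $\kappa\in S_{r+s}$ move the first $r$ positions past the last $s$, keeping the order within each block. Define a $\Z[z]$-linear map $\pi\colon H_{r+s}\to H_r\otimes H_s$ by
\[
\pi(T_w)=\begin{cases}T_u\otimes T_v&\text{if $w=(u\times v)\kappa$ with $u\in S_r$ and $v\in S_s$},\\0&\text{otherwise}.\end{cases}
\]
The set $(S_r\times S_s)\kappa=\kappa(S_s\times S_r)$ is a double coset, and $T_{u\times v}T_\kappa=T_{(u\times v)\kappa}=T_\kappa T_{v\times u}$. Hence
\begin{equation}\label{eq:bimodule}
\pi\big((h_1\times h_2)\,C\,(h_2'\times h_1')\big)=(h_1\otimes h_2)\,\pi(C)\,(h_1'\otimes h_2')
\end{equation}
for $h_1,h_1'\in H_r$ and $h_2,h_2'\in H_s$.

\section{Quantum scattering diagrams}

\subsection{The diagram of an acyclic seed}

We work in the algebra generated by the $Y_i$ and $X_i^{\pm1}$, subject to \eqref{eq:torus}, over the ring obtained from $R[q^{\pm1}]\otimes\Q$ by inverting all $1-q^k$ with $k\geq1$. We complete it with respect to the total degree in the $Y_i$, and write $Y^\nu=Y_1^{\nu_1}\cdots Y_n^{\nu_n}$. The series $E_i$ is the solution with constant term $1$ of $E_i(Y_i)=P_i(Y_i)E_i(q^{d_i}Y_i)$. Thus
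\begin{equation}\label{eq:mutation}
E_iX_iE_i^{-1}=P_i(Y_i)X_i,\qquad E_iX_jE_i^{-1}=X_j\quad(j\neq i).
\end{equation}
These are the quantum versions of the initial wall-crossings of \cite{Mou,CKM}. The usual symmetric normalization rescales $Y_i$ by $q^{d_i/2}$, which has no effect on positivity.

Lemma~\ref{lem:factor} gives the factorization \eqref{eq:factor}. By a theorem of Kontsevich and Soibelman \cite{KS} (see \cite[Theorems 1.17 and 1.21]{GHKK}), the elements $g_0(\xi)$ are the wall-crossings of a consistent scattering diagram $\mathfrak D$. Moreover, a consistent diagram is determined by its \emph{incoming data}. These are the coefficients of $Y^\nu$ in $\log g_0(\xi)$ at the points $\xi=\omega(\nu,-)$. The next lemma is standard for ordinary acyclic quivers \cite{Bri}. It only serves to identify $\mathfrak D$ with the quantum generalized cluster scattering diagram.

\begin{lemma}
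The incoming data of $\mathfrak D$ are $\log E_1,\dots,\log E_n$.
\end{lemma}

\begin{proof}
Fix $k$, and let $\nu_{\leq k}$ be the part of $\nu$ supported on the first $k$ indices. Factor $E_n\cdots E_{k+1}=h_+h_0h_-$ and $E_k\cdots E_1=h'_+h'_0h'_-$ at $\xi$. Then $g_0(\xi)$ is the middle factor of $h_0h_-h'_+h'_0$. So every exponent $\nu$ in $\log g_0(\xi)$ satisfies $\xi\cdot\nu_{\leq k}\geq0$.

For $\xi=\omega(\nu,-)$ we have $\xi\cdot\nu_{\leq k}=-\sum_{i\leq k<j}\omega_{ij}\nu_i\nu_j$. Hence $Y^\nu$ can occur only if $\omega$ vanishes on the support of $\nu$. Set the $Y_j$ outside this support equal to zero. Then the remaining $E_i$ commute, and $\log g_0(\xi)$ becomes the sum of their logarithms.
\end{proof}

For $m\in\N^n$, the series $g_-(\xi)X^mg_-(\xi)^{-1}$ is the transport to $\xi$ of the initial cluster monomial $X^m$. In other words, it is the corresponding theta function with endpoint $\xi$.

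\subsection{Functional equations}

Fix $\xi$, and put $g_-=g_-(\xi)$ and $g_\geq=g_+(\xi)g_0(\xi)$. Define series $F_i$ and $G_i$ in the $Y_j$ by
\[
g_-X_ig_-^{-1}=F_iX_i,\qquad g_\geq^{-1}X_ig_\geq=G_i^{-1}X_i .
\]
Both have constant term $1$. The other exponents satisfy $\xi\cdot\nu<0$ in $F_i$ and $\xi\cdot\nu\geq0$ in $G_i$. Put $t_i=Y_i\prod_jX_j^{-b_{ij}}$. This element commutes with all the $Y_j$, and with $X_j$ for $j\neq i$.

\begin{proposition}\label{prop:equations}
We have $F_iG_i=P_i(\widehat Y_i)$, where
\begin{equation}\label{eq:Yhat}
\widehat Y_i=t_i\prod_{j>i}(F_jX_j)^{b_{ij}}\prod_{j<i}(X_j^{-1}G_j)^{|b_{ij}|}.
\end{equation}
The factors $t_i$, $F_jX_j$ and $X_j^{-1}G_j$ occurring in \eqref{eq:Yhat} commute with one another.
\end{proposition}

\begin{proof}
Let $\varphi_k$ be conjugation by $g_-(E_k\cdots E_1)^{-1}=g_\geq^{-1}E_n\cdots E_{k+1}$. By \eqref{eq:mutation}, the first expression gives $\varphi_k(X_j)=F_jX_j$ for $j>k$, and the second gives $\varphi_k(X_j)=G_j^{-1}X_j$ for $j\leq k$. Also $\varphi_k(t_i)=t_i$.

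By acyclicity, $b_{ij}\geq0$ for $j>i$ and $b_{ij}\leq0$ for $j<i$. Hence $\varphi_i(Y_i)=\widehat Y_i$. The factors in \eqref{eq:Yhat} are images under $\varphi_i$ of commuting elements. Finally, applying $\varphi_i$ to the first identity of \eqref{eq:mutation} gives
\[
F_iX_i=\varphi_{i-1}(X_i)=P_i(\widehat Y_i)G_i^{-1}X_i.\qedhere
\]
\end{proof}

\section{Networks}

In this section we lift the equations of Proposition~\ref{prop:equations} to a path algebra and find a recursion for the coefficients of the solution.

\subsection{The equations of a network}

\begin{definition}
A \emph{network} is a finite directed graph whose edges are partitioned into simple oriented cycles, called \emph{curves}, each with a \emph{type} in $\{1,\dots,n\}$. We require the following.
\begin{enumerate}
\item Each vertex lies either on one curve (a \emph{marked point}) or on two curves of different types (a \emph{crossing}).
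\item Each edge has a marked point at one or both of its ends.
\end{enumerate}
At a crossing, the curve of smaller type is the \emph{source} and the other curve is the \emph{target}. We always denote them by $\alpha$ and $\beta$. For a curve $\gamma$ of type $i$, put $P_\gamma=P_i$ and $\tr_\gamma=\tr_i$.
\end{definition}

Give each edge a real \emph{height}, and extend heights additively to walks. We work in the completed path algebra over $R$, composing from left to right. A series $M$ of closed walks at a vertex, with constant term $1$, factors as $[M]_-[M]_+$. Here the non-trivial walks have height $<0$ in the first factor and height $\geq0$ in the second.

For each crossing $p$, introduce unknown series $U_p$ and $V_p$ of closed walks at $p$, with constant term $1$. For an edge $e$ put
\[
\hat e=\begin{cases}U_p\,e&\text{if $e$ leaves the crossing $p$ along its source},\\ e\,V_p&\text{if $e$ enters the crossing $p$ along its target},\\ e&\text{otherwise}.\end{cases}
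\]
For a vertex $p$ on $\gamma$, let $\mathsf Y_{\gamma,p}$ be the product of the $\hat e$ once around $\gamma$, starting at $p$. The \emph{equations of the network} are
\begin{equation}\label{eq:network}
U_p=[P_\beta(\mathsf Y_{\beta,p})]_-,\qquad V_p=[P_\alpha(\mathsf Y_{\alpha,p})]_+\qquad\text{for all crossings $p$}.
\end{equation}
They have a unique solution, by induction on the length of walks. For a marked point $o$ on a curve $\gamma$, we define
\[
\mathsf F_o=[P_\gamma(\mathsf Y_{\gamma,o})]_- .
\]

\subsection{Ordered walks}

A walk $w=e_1\cdots e_\ell$ has \emph{steps} $1,\dots,\ell$ and \emph{visits} $0,\dots,\ell$. Step $k$ goes along $e_k$ from visit $k-1$ to visit $k$. An \emph{ordering} $\prec$ of $w$ is a choice, for each vertex, of a total order on the visits to that vertex.

Given an ordered walk, represent the edge $e$ by the matrix $\sum_{k\colon e_k=e}J_{k-1,k}$. Then \eqref{eq:network} makes sense for upper unitriangular matrices, with the factorization into descents and ascents. It has a unique solution, and we obtain matrices $U_p$, $V_p$ and $\mathsf F_o$. The orders at marked points play no role in \eqref{eq:network}. Restriction to an interval of indices is a homomorphism on upper triangular matrices, so the $(x,y)$ entries depend only on the ordered subwalk from $x$ to $y$.

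\begin{definition}
An ordered walk of length $\ell\geq1$ is \emph{based} if it starts and ends at a marked point $o$, and the visit $\ell$ immediately precedes the visit $0$ in the order $\prec$. We then regard $0$ and $\ell$ as a single visit $*$, and put
\[
\Omega(w,\prec)=(\mathsf F_o)_{0\ell}\in R.
\]
\end{definition}

We also need to solve \eqref{eq:network} when each edge is represented by an arbitrary strictly upper triangular matrix, from the visits of its tail to the visits of its head. A \emph{chain} is a sequence of visits $x_0<\dots<x_k$ together with edges $f_1,\dots,f_k$ joining the corresponding vertices. It inherits the structure of an ordered walk. Its \emph{weight} is $\prod_j(f_j)_{x_{j-1}x_j}$.

\begin{lemma}\label{lem:chains}
For a based ordered walk and arbitrary edge matrices, $(\mathsf F_o)_{0\ell}$ is the sum, over all chains from $0$ to $\ell$, of the weight of the chain times its value of $\Omega$.
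\end{lemma}

\begin{proof}
Treat the entries of the edge matrices as independent variables. Consider the matrices whose $(x,y)$ entry, for all $x,y$, is an $R$-linear combination of weights of chains from $x$ to $y$. They form a ring that is stable under factorization, so this ring contains the solution. To find the coefficient of a given chain, set its variables equal to $1$ and all others equal to $0$. What remains is the system for that chain.
\end{proof}

\subsection{Change of ordering}

We write $\mathbf 1(\cdot)$ for the indicator of a condition. Subwalks carry the induced ordering, with the two interchanged visits identified.

\begin{proposition}\label{prop:recursion}
Let $(w,\prec)$ be a based ordered walk. Let $\prec'$ be obtained by interchanging two adjacent visits to a vertex $p$, and put $\Delta=\Omega(w,\prec)-\Omega(w,\prec')$.
\begin{enumerate}
\item If $p$ is a marked point and neither visit is $*$, then $\Delta=0$.
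\item If the visits are $*\prec x$, then $\Delta=\Omega(e_1\cdots e_x)\,\Omega(e_{x+1}\cdots e_\ell)$.
\item If $p$ is a crossing and the visits are $x<y$ with $y\prec x$, then
\[
\Delta=\big(c_\beta\,\mathbf 1(e_{y+1}\in\alpha)-c_\alpha\,\mathbf 1(e_x\in\beta)\big)\,\Omega(e_1\cdots e_xe_{y+1}\cdots e_\ell),
\]
where
\[
c_\alpha=\begin{cases}\Omega(e_ye_{x+1}\cdots e_{y-1})&\text{if }e_y\in\alpha,\\0&\text{otherwise},\end{cases}\qquad
c_\beta=\begin{cases}\Omega(e_{x+2}\cdots e_ye_{x+1})&\text{if }e_{x+1}\in\beta,\\0&\text{otherwise}.\end{cases}
\]
In $c_\alpha$ the visits to the new base point are ordered like the visits to $p$ that follow them. In $c_\beta$ they are ordered like the visits to $p$ that precede them.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) The matrices $U$ and $V$ do not change. By Lemma~\ref{lem:swap}, neither does column $\ell$ of $\mathsf F_o$.

(2) First pass from $\ell\prec0\prec x$ to $\ell\prec x\prec0$. This changes only column $x$ of $\mathsf F_o$. Then interchange $\ell$ and $x$. By Lemma~\ref{lem:swap}, the $(0,\ell)$ entry decreases by $(\mathsf F_o)_{0x}(\mathsf F_o)_{x\ell}$, which is the stated product.

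(3) For the moment, define $c_\alpha$ and $c_\beta$ to be the $(x,y)$ entries of $[P_\alpha(\mathsf Y_{\alpha,p})]_-$ and of $U_p$. Let $f$ be the edge leaving $p$ along $\alpha$, and let $g$ be the edge entering $p$ along $\beta$. With $J=J_{xy}$, put
\[
U_p'=U_p(1-c_\beta J),\quad f'=(1+c_\beta J)f,\qquad V_p'=(1+c_\alpha J)V_p,\quad g'=g(1-c_\alpha J).
\]
Then $U_p'f'=U_pf$ and $g'V_p'=gV_p$, so none of the matrices $\mathsf Y$ changes. By Lemma~\ref{lem:swap}, we have therefore solved the system for the ordering $\prec'$ and the edge matrices $f',g'$, and $\mathsf F_o$ is the same as before.

The matrix $f'$ has one additional entry $c_\beta$, at $(x,y+1)$, if $e_{y+1}\in\alpha$, and equals $f$ otherwise. The matrix $g'$ has one additional entry $-c_\alpha$, at $(x-1,y)$, if $e_x\in\beta$, and equals $g$ otherwise. No chain uses both entries. A chain that uses one of them is the ordered walk $e_1\cdots e_xe_{y+1}\cdots e_\ell$. Lemma~\ref{lem:chains} now gives the formula for $\Delta$.

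It remains to compute $c_\alpha$ and $c_\beta$. Let $h$ be the edge entering $p$ along $\alpha$. It starts at a marked point $o'$, and $\hat h=h$. Hence there is a matrix $Z$ with
\[
P_\alpha(\mathsf Y_{\alpha,p})=1+Zh,\qquad P_\alpha(\mathsf Y_{\alpha,o'})=1+hZ.
\]
Let $S$ be the set of visits to $p$ that are entered through $h$. The strictly upper triangular matrices whose columns outside $S$ vanish form a subring containing $Zh$. This subring is compatible with the factorization, and restriction to $S\times S$ is a homomorphism on it. In particular $c_\alpha=0$ unless $e_y=h$.

Suppose that $e_y=h$. Since $c_\alpha$ depends only on the subwalk from $x$ to $y$, we may compute it in the walk $he_{x+1}\cdots e_y$, with visits $x-1,\dots,y$. There $x,y\in S$. The map $k\mapsto k-1$ identifies $S$ with the set of visits to $o'$, and identifies the restriction of $Zh$ with $hZ$. So $c_\alpha$ is the $(x-1,y-1)$ entry of $\mathsf F_{o'}$, as claimed.

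For $c_\beta$, let $h$ be the edge leaving $p$ along $\beta$, so that $P_\beta(\mathsf Y_{\beta,p})=1+hZ$. The same argument applies, with rows in place of columns and with the walk $e_{x+1}\cdots e_yh$.
\end{proof}

\section{The trace formula}\label{sec:hecke}

In this section we construct a second solution of the recursion in Proposition~\ref{prop:recursion}. Its positivity will be evident.

\subsection{Diagrams}

\begin{definition}
A \emph{diagram} $D$ in a network consists of
\begin{enumerate}
\item a finite set of steps, each labeled by an edge, with a total order $<$ called \emph{time};
\item for each vertex $p$, total orders $\prec^\ein$ and $\prec^\eout$ on the steps entering $p$ and on the steps leaving $p$. These two sets must have the same size.
\end{enumerate}
The $k$-th step entering $p$ is followed by the $k$-th step leaving $p$. The cycles of this successor map are the \emph{components} of $D$. The diagram is \emph{balanced} if all edges of each curve $\gamma$ carry the same number $r_\gamma$ of steps.
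\end{definition}

A based ordered walk determines a diagram $D(w,\prec)$ with one component.

Let $D$ be balanced. The steps on an edge $e$ inherit orders $\prec^{\mathrm{tail}}$ and $\prec^{\mathrm{head}}$ from the two ends of $e$. Put
\[
L_e=T(<,\prec^{\mathrm{tail}})^{-1}\,T(<,\prec^{\mathrm{head}}).
\]
By (T2), we may compute $L_e$ from any sequence of adjacent interchanges leading from the tail order to the head order. An interchange contributes $T_k$ if the earlier of the two steps moves to the higher rank, and $T_k^{-1}$ otherwise.

At a crossing $p$, let $\prec^{\alpha\beta}$ be the order obtained from $\prec^\ein$ or $\prec^\eout$ by listing the steps on $\alpha$ first, keeping the order on each curve. Define $\prec^{\beta\alpha}$ likewise. Put
\[
C_p=T(\prec^{\alpha\beta},\prec^\ein)\,T(\prec^\eout,\prec^{\beta\alpha})\in H_{r_\alpha+r_\beta},\qquad
\pi(C_p)=\sum C_p^\alpha\otimes C_p^\beta\in H_{r_\alpha}\otimes H_{r_\beta}.
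\]

\begin{definition}
The \emph{value} of a balanced diagram is
\[
\val(D)=\sum\ \prod_\gamma\tr_\gamma\Big(\prod_{\text{around }\gamma}L_e\,C_p^\gamma\Big)\in R[z^{\pm1}].
\]
The inner product has a factor $L_e$ for each edge of $\gamma$ and a factor $C_p^\gamma$ for each crossing on $\gamma$, in the order of travel. The sum is over the terms of all the tensors $\pi(C_p)$. The value of an unbalanced diagram is $0$.
\end{definition}

On the steps entering a vertex, and on the steps leaving it, define an order $\lhd$ as follows. At a marked point it is the time order. At a crossing it lists the steps on $\alpha$ in time order, followed by the steps on $\beta$ in time order.

\begin{lemma}[Skein relation]\label{lem:skein}
Fix a vertex $p$ and two ranks $k,k+1$. Let $D'$ be obtained from $D$ by interchanging these ranks in both $\prec^\ein$ and $\prec^\eout$, and let $D''$ be obtained by interchanging them in $\prec^\ein$ only. Put $\varepsilon^\ein=1$ if $\prec^\ein$ and $\lhd$ agree on the two steps in $D$, and $\varepsilon^\ein=-1$ otherwise. Define $\varepsilon^\eout$ likewise. Then
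\[
\val(D)-\val(D')=\tfrac12(\varepsilon^\eout-\varepsilon^\ein)\,z\val(D'').
\]
\end{lemma}

\begin{proof}
We may assume that $D$ is balanced. Assign the two factors of each $L_e$ to the two ends of $e$. If $p$ is a marked point, the part of $\val(D)$ that depends on the orders at $p$ is then
\[
A_p=T(\lhd,\prec^\ein)\,T(\lhd,\prec^\eout)^{-1}.
\]
If $p$ is a crossing, this part is $\pi(A_pT_\kappa)$. This follows from \eqref{eq:bimodule} and from the identities
\[
T(\lhd,\prec^{\alpha\beta})\,T(\prec^{\alpha\beta},\prec)=T(\lhd,\prec),\qquad T(\prec^{\alpha\beta},\prec)\,T(\prec,\prec^{\beta\alpha})=T_\kappa,
\]
which are cases of (T1).

By (T2), passing to $D''$ inserts $T_k^{\varepsilon^\ein}$ between the two factors of $A_p$, and passing to $D'$ inserts $T_k^{\varepsilon^\ein-\varepsilon^\eout}$. Now use $T_k^2=1+zT_k$ and $T_k^{-2}=1-zT_k^{-1}$.
\end{proof}

\begin{lemma}\label{lem:vanish}
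Suppose that $D$ is balanced and $\pi(C_p)\neq0$. Then, for every $k$, the first $k$ steps entering $p$ include at most as many steps on $\alpha$ as the first $k$ steps leaving $p$.
\end{lemma}

\begin{proof}
Write $C_p=T_uT_v$ as in its definition, and let $K=\{1,\dots,r_\alpha\}$. Then $u(K)$ is the set of ranks of the incoming steps on $\alpha$. The product $T_uT_v$ is a combination of elements $T_{u'v}$ with $u'\leq u$ in the Bruhat order. If $\pi(T_{u'v})\neq0$, then $u'(K)$ is the set of ranks of the outgoing steps on $\alpha$. Finally, $u'\leq u$ implies $|u'(K)\cap[1,k]|\geq|u(K)\cap[1,k]|$.
\end{proof}

\begin{lemma}\label{lem:components}
\
\begin{enumerate}
\item If $D$ has $c$ components, then $z^c\val(D)\in R[z]$.
\item If $D$ has two components $D_1$ and $D_2$, then $z^2\val(D)\equiv z\val(D_1)\cdot z\val(D_2)$ modulo $z$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The permutations underlying the $L_e$ and the $C_p$ join up into $c$ closed strands. Expand these elements as in Lemma~\ref{lem:trace}(3). In a term with coefficient $z^j$, the permutations have been changed by $j$ transpositions in total, so they join up into at most $c+j$ closed strands. If the term survives all the maps $\pi$, then every strand stays on one curve. By Lemma~\ref{lem:trace}(3), the product of the traces then has a pole of order at most $c+j$.

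(2) Interchange two adjacent visits that belong to different components. The diagram $D''$ of Lemma~\ref{lem:skein} has one component, so $z^2\val(D)$ is unchanged modulo $z$. We may therefore assume that $D_1$ precedes $D_2$ in the orders at every vertex. We claim that then $\val(D)=\val(D_1)\val(D_2)$.

Suppose that $\val(D)\neq0$. By Lemma~\ref{lem:vanish}, the number of steps of $D_1$ on a curve cannot decrease at a crossing where that curve is the source. A curve of smallest type is the source at all its crossings, and it is closed. So this number is constant along it. Hence it is also unchanged on the target curves at those crossings. By induction on the type, $D_1$ is balanced, and so is $D_2$. Thus both sides of the claim vanish unless $D_1$ and $D_2$ are balanced, which we now assume.

Computing $L_e$ by interchanges within the two components gives $L_e=L_e^1\times L_e^2$. At a crossing, let $\alpha_1,\alpha_2,\beta_1,\beta_2$ denote the blocks of steps of the two components on the two curves. By (T1), we have $C_p=T_b(C_p^1\times C_p^2)T_{b'}$ for the block permutations
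\[
b\colon\alpha_1\alpha_2\beta_1\beta_2\to\alpha_1\beta_1\alpha_2\beta_2,\qquad b'\colon\beta_1\alpha_1\beta_2\alpha_2\to\beta_1\beta_2\alpha_1\alpha_2 .
\]
Consider a term $T_bT_{w_1\times w_2}T_{b'}=T_{b(w_1\times w_2)}T_{b'}$. The factor $T_{b'}$ involves only the positions in the two middle blocks. So $\pi$ kills this term unless $w_1$ fills the first block with strands from $\beta$, and $w_2$ fills the last block with strands from $\alpha$. These conditions say that $\pi(T_{w_1})$ and $\pi(T_{w_2})$ are non-zero, say $T_{u_1}\otimes T_{v_1}$ and $T_{u_2}\otimes T_{v_2}$. In that case no pair is reversed twice, and $\pi$ sends the term to $T_{u_1\times u_2}\otimes T_{v_1\times v_2}$. The claim follows from Lemma~\ref{lem:trace}(2).
\end{proof}

\subsection{Coefficients as traces}

\begin{theorem}\label{thm:trace}
For every based ordered walk,
\[
\Omega(w,\prec)=\big(z\val D(w,\prec)\big)\big|_{z=0}.
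\]
\end{theorem}

\begin{proof}
We use induction on the length of $w$.

\textbf{Step 1.} We show that the difference of the two sides does not depend on the ordering. It suffices to compare the three cases of Proposition~\ref{prop:recursion} with Lemma~\ref{lem:skein}. The diagram $D''$ has two components, and we evaluate it by Lemma~\ref{lem:components}(2).

In case (1) we have $\varepsilon^\ein=\varepsilon^\eout$, so neither side changes.

In case (2), the visit $*$ is entered by the last step and left by the first. So $\varepsilon^\ein=-1$ and $\varepsilon^\eout=1$. The components of $D''$ are the diagrams of $e_1\cdots e_x$ and $e_{x+1}\cdots e_\ell$. By induction the two changes agree.

In case (3), the visit $y$ has the lower rank and is later in time. Hence
\[
\tfrac12(\varepsilon^\eout-\varepsilon^\ein)=\mathbf 1(e_{y+1}\in\alpha,\ e_{x+1}\in\beta)-\mathbf 1(e_y\in\alpha,\ e_x\in\beta).
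\]
One component of $D''$ is the diagram of $e_1\cdots e_xe_{y+1}\cdots e_\ell$. The other, $D_2$, consists of the steps $x+1,\dots,y$. We must check that $(z\val D_2)|_{z=0}$ equals $c_\alpha$ when $e_y\in\alpha$, and equals $c_\beta$ when $e_{x+1}\in\beta$.

The time order of $D_2$ starts and ends at a crossing. So by Lemma~\ref{lem:skein} its value does not depend on the orders at marked points. Suppose that $e_y\in\alpha$, and choose the order at the tail of $e_y$ to agree with the order at its head. Then $L_{e_y}=1$ for every time order on this edge, so we may make step $y$ the earliest step. The result is the diagram of the based ordered walk that defines $c_\alpha$, and the induction hypothesis applies. For $c_\beta$, adjust the order at the head of $e_{x+1}$ and make step $x+1$ the latest step.

\textbf{Step 2.} We check the formula for one ordering. Let $\gamma$ be the curve through the base point $o$, and let $i$ be its type. At $o$, put $*$ first and the other visits in time order. At a crossing with target $\gamma$, use the reverse of the time order. At all other vertices use the time order.

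Then $U_p=1$ at the crossings with source $\gamma$, and $V_p=1$ at the crossings with target $\gamma$. So $\mathsf Y_{\gamma,o}$ is the product of the edge matrices of $\gamma$. Since $\ell$ comes first for $\prec$, no pair $(x,\ell)$ is an ascent. Hence $\Omega(w,\prec)$ is the $(0,\ell)$ entry of $P_\gamma(\mathsf Y_{\gamma,o})$. It equals $a_{i,r}$ if $w$ runs $r$ times around $\gamma$, and it is zero if $w$ leaves $\gamma$.

Suppose that $w$ runs $r$ times around $\gamma$. In the notation of the proof of Lemma~\ref{lem:skein}, we have $A_p=1$ for $p\neq o$, and $A_o=T_u$ for an $r$-cycle $u$ of length $r-1$. So the value of the diagram is $a_{i,r}/z$.

Suppose instead that $w$ leaves $\gamma$. We may assume that its diagram is balanced. Let the first departure from $\gamma$ occur at the crossing $p$, on the $k$-th visit to $p$ in time. The $k$ earliest visits to $p$ are all entered along $\gamma$, but only $k-1$ of them are left along $\gamma$. If $\gamma=\alpha$, these are the first $k$ visits for $\prec$, and they violate the inequality of Lemma~\ref{lem:vanish}. If $\gamma=\beta$, they are the last $k$, and the remaining visits violate it. In both cases the value is zero.
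\end{proof}

We now return to heights. Let $w$ be a closed walk of negative height at a marked point $o$. Give the visit $k$ the height of $e_1\cdots e_k$. Order the visits to each vertex by increasing height, breaking ties by time. Then move the visit $0$ down until it is immediately above $\ell$. Call the resulting diagram $D(w)$.

\begin{theorem}\label{thm:nc}
The coefficient of $w$ in the path algebra series $\mathsf F_o$ is
\[
\Omega(w)\coloneqq\big(z\val D(w)\big)\big|_{z=0},
\]
and it belongs to $R_+$.
\end{theorem}

\begin{proof}
Consider first the ordering before the visit $0$ is moved. Its descents are exactly the closed subwalks of negative height. So the homomorphism from the path algebra to matrices respects the factorizations, and the coefficient of $w$ is $(\mathsf F_o)_{0\ell}$. By Lemma~\ref{lem:swap}, moving the visit $0$ down does not change column $\ell$. The formula now follows from Theorem~\ref{thm:trace}.

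Traveling along an edge preserves differences of height and of time. Hence $L_e=1$ for every edge $e\neq e_1$. On $e_1$, the head order is obtained from the tail order by moving the earliest step to a higher rank, if it moves at all. So $L_{e_1}$ is a product of generators $T_k$ with no inverses. The same is true of every $C_p$, by definition. Products and the maps $\pi$ preserve the $\N[z]$-spans of the standard bases. Lemma~\ref{lem:trace}(1) finishes the proof.
\end{proof}

\section{Positivity}

\subsection{From networks to the quantum torus}

\begin{construction}\label{con:network}
Let $d$ be a common multiple of the $d_i$, and take $d/d_i$ curves of type $i$. For $i<j$, introduce crossings so that each curve of type $i$ has $b_{ij}$ crossings with curves of type $j$, and each curve of type $j$ has $|b_{ji}|$ crossings with curves of type $i$. This is possible because both conditions ask for $d\omega_{ij}/(d_id_j)$ crossings in total.

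Arrange the crossings on each curve in any cyclic order. Insert marked points so as to obtain a network in which each curve has a \emph{distinguished edge} joining two marked points. On a curve of type $i$, the distinguished edge has height $\xi_i$, and all other edges have height $0$. Finally put
\[
\rho(e)=\begin{cases}
t_i&\text{if $e$ is the distinguished edge of a curve of type $i$},\\
X_j&\text{if $e$ leaves a crossing along the source, and the target has type $j$},\\
X_j^{-1}&\text{if $e$ enters a crossing along the target, and the source has type $j$},\\
1&\text{otherwise},
\end{cases}
\]
and extend $\rho$ multiplicatively to walks.
\end{construction}

Call a closed walk $w$ \emph{balanced} if it uses all edges of each curve $\gamma$ the same number $r_\gamma$ of times. In that case $\rho(w)$ is a power of $q$ times $Y^\nu$, where $\nu_i$ is the sum of the $r_\gamma$ over the curves of type $i$. The height of $w$ is $\xi\cdot\nu$.

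\begin{theorem}\label{thm:main}
Let $\xi\in\R^n$, and let $o$ be a marked point on a curve of type $i$. Then
\begin{equation}\label{eq:formula}
g_-(\xi)\,X_i\,g_-(\xi)^{-1}=\Big(1+\sum_w\Omega(w)\rho(w)\Big)X_i,
\end{equation}
where $w$ runs over the balanced closed walks at $o$ of negative height. For every $m\in\N^n$, the series $g_-(\xi)X^mg_-(\xi)^{-1}$ and $g_0(\xi)X^mg_0(\xi)^{-1}$ are positive.
\end{theorem}

\begin{proof}
By induction on length, the solution of \eqref{eq:network} involves only balanced walks. There are finitely many balanced closed walks for each $\nu$. So $\rho$ is a continuous homomorphism on series of balanced closed walks at a vertex, and it respects the signs of heights.

We claim that $\rho(U_p)=F_j$ and $\rho(V_p)=G_k$ at each crossing with source of type $k$ and target of type $j$. This holds in degree $0$. Suppose that it holds up to degree $N$. For a curve $\gamma$ of type $k$ and any vertex $p$ on it, the images of the $\hat e$ around $\gamma$ then give the factors of $\widehat Y_k$ in \eqref{eq:Yhat}, in some order. These factors commute, and $t_k$ has degree one. Hence $\rho(\mathsf Y_{\gamma,p})=\widehat Y_k$ up to degree $N+1$. By Proposition~\ref{prop:equations}, the two factors of $P_k(\widehat Y_k)$ are $F_k$ and $G_k$. So \eqref{eq:network} gives the claim up to degree $N+1$.

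The same comparison now gives $\rho(\mathsf F_o)=F_i$. Together with Theorem~\ref{thm:nc}, this proves \eqref{eq:formula} and its positivity. Products of positive series are positive, so $g_-(\xi)X^mg_-(\xi)^{-1}$ is positive for $m\in\N^n$.

For the last assertion, fix a degree bound and put $\xi'=\xi-(\epsilon,\dots,\epsilon)$ with $\epsilon>0$ small. Up to that degree, $g_-(\xi')=g_0(\xi)g_-(\xi)$. Therefore $g_0(\xi)X^mg_0(\xi)^{-1}$ is the sum of those terms $Y^\nu X^m$ of $g_-(\xi')X^mg_-(\xi')^{-1}$ for which $\xi\cdot\nu=0$. Hence it is positive.
\end{proof}

\subsection{An example in rank two}

\begin{example}\label{ex:ranktwo}
Let $n=2$ and $\omega_{12}=d_1=d_2=1$. Write $a_k=a_{1,k}$ and $b_k=a_{2,k}$. The network has one crossing, and its equations are \eqref{eq:ranktwo}. Here $\mathsf x$ and $\mathsf y$ are the two curves, with $\rho(\mathsf x)=Y_1$ and $\rho(\mathsf y)=Y_2$. Take $\xi=(1,-1-\epsilon)$ with $\epsilon>0$ small, and let $o$ be the first marked point of $\mathsf y$ after the crossing.

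Consider $w=\mathsf{yxyx}$. The two lowest visits to the crossing enter along $\mathsf y$ and leave along $\mathsf x$, and the two highest do the opposite. Thus
\[
C_p=(T_2T_1T_3T_2)^2,\qquad \pi(C_p)=z^2(1\otimes1+T_1\otimes T_1),\qquad L_{e_1}=T_1 .
\]
It follows that
\[
\val D(w)=z^2\big(\tr_1(1)\tr_2(T_1)+\tr_1(T_1)\tr_2(T_1^2)\big)=z^{-1}(a_1^2b_2+a_2b_1^2)+za_2b_2 .
\]
So $\Omega(w)=a_1^2b_2+a_2b_1^2$. For each of $\mathsf{yyxx}$ and $\mathsf{yxxy}$ one finds $\pi(C_p)=zT_1\otimes T_1$ and $\Omega=a_2b_2$. With $Z=Y_2Y_1$, the central wall therefore multiplies $X_2$ by
\[
1+a_1b_1Z+\big(a_1^2b_2+a_2b_1^2+(q+q^{-1})a_2b_2\big)Z^2+\cdots .
\]
For $q=1$, $P_1=(1+s_1y)(1+s_2y)$ and $P_2=(1+u_1y)(1+u_2y)$, this agrees with the function
\[
\frac{\prod_{i,j}(1+s_iu_jZ)}{(1-s_1s_2u_1u_2Z^2)^4}
\]
of Reineke and Weist \cite{RW}, whose positivity in the $a_k$ and $b_k$ is noted at the end of \cite{Mou}.
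\end{example}

\section{Cohomology of quiver moduli}

Let $Q$ be a quiver with vertex set $I_1\sqcup\dots\sqcup I_n$. For $i<j$, it has $\omega_{ij}$ labeled arrows from each vertex of $I_i$ to each vertex of $I_j$, and it has no other arrows. Let $\delta$ be a dimension vector and $\theta$ an integral weight, both constant on each $I_i$. Assume that $\delta$ is \emph{coprime} for $\theta$, meaning that $\theta\cdot\delta=0$ and $\theta\cdot\delta'\neq0$ for $0<\delta'<\delta$.

A representation of weight zero is semistable if all its subrepresentations have weight $\leq0$. The moduli space $\mathcal M$ of semistable representations of dimension $\delta$ is smooth and projective \cite{King}, and $G=\prod_iS_{I_i}$ acts on it. Put $\nu_i=\sum_{u\in I_i}\delta_u$. A \emph{Young permutation module} is a module $\Q[G/G']$, where $G'$ is a product of Young subgroups.

\begin{theorem}\label{thm:moduli}
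Let $m\in\N^n$ with $N=m\cdot\nu>0$, and let $G$ act trivially on $\mathbb P^{N-1}$. Then every $H^k(\mathcal M\times\mathbb P^{N-1},\Q)$ is a direct sum of Young permutation modules.
\end{theorem}

\begin{proof}
Take all $d_i=1$, and let $\xi_i$ be the value of $\theta$ on $I_i$. Let $H$ be the coefficient of $Y^\nu$ in $g_0(\xi)$. By coprimality, $g_0(\xi)$ has no term $Y^{\nu'}$ with $0<\nu'<\nu$. So the coefficient of $Y^\nu X^m$ in $g_0(\xi)X^mg_0(\xi)^{-1}$ is $(1-q^N)H$. By Theorem~\ref{thm:main},
\begin{equation}\label{eq:expansion}
(1-q^N)H=\sum_\mu c_\mu(q)\prod_{i,j}a_{i,\mu^i_j},\qquad c_\mu\in\N[q^{\pm1}],
\end{equation}
where $\mu$ runs over tuples of partitions $\mu^i$ of $\nu_i$.

We compute the trace of $\sigma\in G$ by counting points. Choose a prime at which $\mathcal M$ has good reduction, let $L$ be a power of it, and let $\mathrm{Fr}$ be the Frobenius map over $\mathbb F_L$. The odd cohomology of $\mathcal M$ vanishes, and all eigenvalues of $\mathrm{Fr}$ on $H^{2k}$ equal $L^k$ \cite[Section 6]{Rei}. The trace formula gives
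\begin{equation}\label{eq:count}
\#\mathcal M^{\sigma\mathrm{Fr}}=\sum_kL^k\tr\big(\sigma\mid H^{2k}(\mathcal M)\big).
\end{equation}

The Frobenius map twisted by $\sigma$ defines an $\mathbb F_L$-form $\Lambda$ of the path algebra of $Q$; see \cite{DD}. This algebra is hereditary. Its simple modules are indexed by the cycles $c$ of $\sigma$ on the vertices, and have endomorphism fields $\mathbb F_{L^{|c|}}$. Its Euler form $\chi$ is the restriction of that of $Q$. Semistability is preserved by field extension, by uniqueness of Harder--Narasimhan filtrations. So by Lang's theorem, the points of $\mathcal M^{\sigma\mathrm{Fr}}$ correspond to the semistable $\Lambda$-modules of dimension $\delta$. Each of these has $L-1$ automorphisms.

Put $q=L^{-1}$, and write products in the Hall algebra of $\Lambda$ with the submodule on the left. The map $[M]\mapsto x^{\dim M}/|\operatorname{Aut}M|$ is a homomorphism to the algebra with product $x^\eta x^{\eta'}=q^{\chi(\eta',\eta)}x^{\eta+\eta'}$. This is \cite[Lemma 6.1]{Rei}; it follows from Riedtmann's formula for any hereditary algebra. Let $x_c$ be the monomial of the simple module indexed by $c\subset I_i$, and let $u_c$ be a central variable. The assignment
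\[
x_c\mapsto q^{-|c|}u_cY_i^{|c|}
\]
respects the commutation relations. It sends $x^\delta$ to $q^{-K}u^\delta Y^\nu$, where $u^\delta=\prod_cu_c^{\delta_c}$ and $K=\sum_v\delta_v(\delta_v+1)/2$, summed over the vertices of $Q$. Note that $K$ does not depend on $\sigma$.

By Euler's identity, the sum of the modules supported on $c$ is sent to $\prod_{s\geq0}(1+u_c(q^sY_i)^{|c|})$. Filtering a module by the classes $I_n,\dots,I_1$ shows that the sum of all modules is sent to $E_n\cdots E_1$, specialized at
\begin{equation}\label{eq:specialize}
P_i(y)=\prod_{c\subset I_i}(1+u_cy^{|c|}).
\end{equation}
The Harder--Narasimhan filtration gives a factorization of the form \eqref{eq:factor}. By uniqueness, the sum of the semistable modules of weight zero is sent to $g_0(\xi)$. Hence, after the specialization \eqref{eq:specialize}, the coefficient of $u^\delta$ in $H$ is $q^{-K}\#\mathcal M^{\sigma\mathrm{Fr}}/(L-1)$.

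Let $B_\mu$ be the set of tuples of subsets $B_{ij}\subset I_i$ with $|B_{ij}|=\mu^i_j$, such that each vertex $v$ lies in exactly $\delta_v$ of them. This is a $G$-set whose stabilizers are products of Young subgroups. Under \eqref{eq:specialize}, the coefficient of $u^\delta$ in $\prod_{i,j}a_{i,\mu^i_j}$ is the number of fixed points of $\sigma$ on $B_\mu$. So \eqref{eq:expansion} and \eqref{eq:count} give
\[
\sum_kL^k\tr\big(\sigma\mid H^{2k}(\mathcal M\times\mathbb P^{N-1})\big)=L^{N-K}\sum_\mu c_\mu(L^{-1})\tr\big(\sigma\mid\Q[B_\mu]\big).
\]
This holds for all $\sigma$ and infinitely many $L$. Comparing coefficients of $L^k$ proves the theorem.
\end{proof}

\section{More on positivity}\label{sec:more}

We finish by showing that the hypotheses of Theorems~\ref{thm:main} and~\ref{thm:moduli} are needed. In both examples we work modulo the squares of the parameters $u_i$, and all $d_i$ equal $1$.

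\begin{example}[Negative exponents, cf.\ \cite{LLRZ}]\label{ex:gap}
Take $\omega_{12}=1$, $P_1=1+u_1y^2$ and $P_2=1+u_2y^3$. At $\xi=(3,-2)$ the factorization is $E_2E_1=E_1g_0E_2$, with
\[
g_0=1+u_1u_2\,\frac{1-q^6}{(1-q^2)(1-q^3)}\,Y_2^3Y_1^2 .
\]
In $g_0X^mg_0^{-1}$ this fraction is multiplied by $1-q^{2m_1+3m_2}$. For $m=(1,0)$ and $m=(0,1)$ the results are $1+q^3$ and $1+q^2+q^4$. For $m=(-1,1)$ the result is $1-q+q^2$.

The corresponding moduli space, for the complete bipartite quiver on $2+3$ vertices with all dimensions equal to one, is the del Pezzo surface of degree six. An element of order six in $S_2\times S_3$ has trace $-1$ on its $H^2$. So the projective space in Theorem~\ref{thm:moduli} cannot be omitted in general.
\end{example}

\begin{example}[Oriented cycles]
Add a third index, with $P_3=1+u_3y$, $\omega_{23}=3$ and $\omega_{31}=4$. Consider the consistent diagram with incoming walls $E_1,E_2,E_3$. Let $\nu=(2,3,1)$, and use the coordinates $(2\xi_1,3\xi_2,\xi_3)$ on $\nu^\perp$. The coefficient of $u_1u_2u_3Y^\nu$ in the wall-crossing can change only along the three rays spanned by $(1,-1,0)$, $(0,1,-1)$ and $(-1,0,1)$. It vanishes on the sector that contains
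\[
\omega(\nu,-)=(2,-3,1)=3(1,-1,0)+(-1,0,1).
\]
Across the ray $(1,-1,0)$ it changes by the commutator of $E_3$ with the wall of Example~\ref{ex:gap}. The exponents of these two walls pair to $9-8=1$. On the next sector, the wall-crossing therefore sends $X_3$ to a series with a coefficient of the form $\pm q^k(1-q+q^2)$.
\end{example}

Neither example is a Laurent expansion of a cluster variable in a seed, so neither contradicts quantum Laurent positivity. They do show that a proof of that conjecture for arbitrary seeds cannot rest on the positivity of individual wall-crossings.

\end{document}
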